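\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\K}{\mathcal K}

\title{Intersections of Odd Polygons: One Simple Polygon Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two simple polygons with odd numbers $m$ and $n$ of sides were recently shown to cross at most $mn-(m+n)+3$ times.
We prove that this bound holds as soon as one of the two polygons is simple, even if the sides lie on pseudolines.
We also find the exact maximum when the simple polygon has prescribed numbers of convex and reflex vertices.
For straight sides, allowing that polygon $x$ self-crossings raises the bound by at most $6x$, and can raise it by $2x$.
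\end{abstract}

\section{Introduction}
How many times can an $m$-gon $P$ and an $n$-gon $Q$ cross?
Here a polygon is a closed polygonal curve, which may cross itself unless it is called simple.
The polygons are in general position, and $X$ denotes the number of crossings between $P$ and $Q$.
For even $m$ and $n$ the answer is $mn$.
If $n$ is odd, then no line is crossed by all sides of $Q$, so $X\le m(n-1)$, which is best possible for even $m$.
In both cases simple polygons attain the maximum.
For two odd polygons the same argument gives $X\le mn-\max\{m,n\}$, and it is here that simplicity matters.

Dillencourt, Mount, and Saalfeld~\cite{DMS93} found two simple odd polygons with $mn-(m+n)+3$ crossings, but their proof of optimality was flawed.
Upper bounds were given in~\cite{CKK03,CDJP03}, and Ackerman, Keszegh, and Rote~\cite{AKR22} came within an additive constant of the construction.
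The problem was settled this year by Seo~\cite{Seo26}, with computer assistance, and by Ackerman~\cite{Ack26}.
Bakaev~\cite{Bak26} then extended the bound to two simple \emph{pseudolinear} polygons, whose sides lie on the members of a pseudoline arrangement.

These proofs need both polygons to be simple.
We show that one of them may be arbitrary.

\begin{theorem}\label{thm:main}
Let $m,n\ge3$ be odd. The maximum number of crossings between a simple $m$-gon and an arbitrary $n$-gon is $mn-(m+n)+3$.
The same holds for pseudolinear polygons.
\end{theorem}

This contains the main theorems of~\cite{Ack26} and~\cite{Bak26}, and the proof uses neither.
It comes with a sharper statement, in which $m$ may have either parity.

\begin{theorem}\label{thm:reflex}
Let $n\ge3$ be odd, $c\ge3$ and $r\ge0$.
The maximum number of crossings between an arbitrary $n$-gon and a simple polygon with $c$ convex and $r$ reflex vertices is
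\[
2(n-1)\min\{r+1,\,c-1\}+2 \quad\text{if } c\ne r+2,
\qquad\text{and}\qquad (n-1)(c+r)\quad\text{if } c=r+2 .
\]
The same holds for pseudolinear polygons, and the maximum is attained by two simple polygons with straight sides.
\end{theorem}

In particular, a simple polygon that attains the bound of Theorem~\ref{thm:main} has $c-r\in\{1,3\}$.
The remaining simplicity assumption cannot be dropped, since one self-crossing can already break the bound.
However, the bound deteriorates only linearly.

\begin{theorem}\label{thm:self}
Let $m,n\ge 3$ be odd, and let $P$ and $Q$ have straight sides. If $P$ has $x$ self-crossings, then
\[
X\le mn-(m+n)+3+6x .
\]
For every $x\ge1$, $m=2x+3$, and every sufficiently large odd $n$, there is such a pair with $X=mn-(m+n)+3+2x$.
\end{theorem}

We have not determined the best coefficient of $x$. It lies between $2$ and $6$, and we expect it to be $2$.

The proofs in~\cite{AKR22,Seo26,Ack26,Bak26} analyze the \emph{disjointness graph}, which joins a side of $P$ to each side of $Q$ that it avoids.
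Seo's result, as reported in~\cite{Ack26}, is that for two simple polygons this graph has at most three components.
That statement becomes false when $Q$ is not simple (see Appendix~\ref{app:four}), and we take a different route.
We cut the interior and the exterior of $P$ into convex pieces and observe that, since $n$ is odd, at most one piece meets every side of $Q$.
Cutting a polygon at its reflex vertices is classical~\cite{CD85}, and Williams~\cite{Wil23} used convex partitions in counting the components of the intersection of two polygonal regions.
Our Lemma~\ref{lem:flank} is a counterpart, for convex sets, of the lemma on two pairs of associated sides in~\cite[Lemma~7]{AKR22}.

\paragraph{Organization.}
Section~\ref{sec:tools} introduces the pieces and the parity argument.
These suffice for Theorem~\ref{thm:main} unless $c=r+1$, as we show in Section~\ref{sec:weaker}.
Section~\ref{sec:more} supplies a finer count for unbounded pieces, and Section~\ref{sec:optimal} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:reflex}.
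Theorem~\ref{thm:self} is proved in Section~\ref{sec:self}.

\paragraph{AI Disclosure.}
This paper, including its proofs, was written by an AI model. No proof depends on a computer search.

\section{Assumptions, terminology, and tools}\label{sec:tools}

The number $n$ of sides of $Q$ is always odd, and $Q$ may cross itself.
Until Section~\ref{sec:self}, $P$ is simple, and a \emph{line} is a member of a fixed arrangement of $m+n$ pseudolines, any two of which cross exactly once and no three of which share a point.
Each side $s$ of $P$ or $Q$ is an arc of its own line $\ell(s)$.
Straight-sided polygons can be perturbed into this position without losing a proper crossing.

As usual, we picture the plane as an open disk in which each line joins two boundary points, its \emph{ends}; different lines have different ends.
A set \emph{contains an end} of a line or ray if it contains all points of that line or ray sufficiently close to this end.
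Two lines divide the plane into four open \emph{quadrants}.
A vertex of $P$ is \emph{convex} if near it the interior of $P$ is the quadrant between its two sides, and \emph{reflex} otherwise.
There are $c$ convex and $r$ reflex vertices.
Given a vertex $w$ of $Q$ and a side $q$ at $w$, we write $q^+$ for the closed ray of $\ell(q)$ from $w$ that contains $q$, and $q^-$ for the opposite closed ray.

\paragraph{Convex sets and misses.}
We call a nonempty open connected set \emph{convex} if it meets $\ell(q)$ in an interval, possibly empty, for every side $q$ of $Q$.
For straight lines, every nonempty open set that is convex in the ordinary sense qualifies.
In the next two statements, $a$ and $b$ are rays from a common point $o$ that lie on the lines of two different sides of $Q$.

\begin{observation}\label{obs:quadrant}
Let $K$ be a convex set that meets $a$ and $b$ and does not contain $o$.
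Then $K$ avoids the closed quadrant opposite to the quadrant between $a$ and $b$.
Moreover, $K$ contains an arc from $a$ to $b$ whose interior lies in the quadrant between $a$ and $b$.
\end{observation}

\begin{proof}
The set $K$ meets each of the two lines in an interval that omits $o$, so it avoids the rays opposite to $a$ and $b$.
These rays bound the opposite quadrant, which $K$, being connected, therefore avoids.
Take an arc in $K$ from $a$ to $b$ and pass to a minimal subarc joining these rays.
Its interior avoids both lines, so it lies in the one quadrant that borders on both $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:order}
If two disjoint convex sets both meet $a$ and $b$, then they appear in the same order along $a$ and along $b$.
\end{lemma}

\begin{proof}
A set that contains $o$ comes first on both rays.
If neither set contains $o$, then Observation~\ref{obs:quadrant} gives two disjoint arcs across the same quadrant, and their endpoints cannot alternate on its boundary.
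\end{proof}

Let $\K$ be a finite family of convex sets.
A \emph{miss} is a pair $(q,K)$, where $q$ is a side of $Q$, $K\in\K$, and $q\cap K=\emptyset$.
Let $M(\K)$ be the number of misses.

\begin{lemma}\label{lem:parity}
If the members of $\K$ are pairwise disjoint, then at most one of them meets every side of $Q$.
In particular, $M(\K)\ge|\K|-1$.
\end{lemma}

\begin{proof}
Suppose that two members $K$ and $L$ meet every side, and direct each side so that it meets $K$ before $L$.
By Lemma~\ref{lem:order}, the two sides at any vertex both point towards it or both point away from it.
Hence the directions alternate around $Q$, and $n$ is even, a contradiction.
\end{proof}

\paragraph{The pieces.}
Orient $P$.
One side at a time, prolong each side of $P$ along its line beyond its forward endpoint until it hits $P$ or an earlier prolongation; if it hits nothing, it runs to infinity.
Call the added part a \emph{cut}, and call a side together with its cut a \emph{long side}.
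The cut at a reflex vertex lies inside $P$, and the cut at a convex vertex lies outside $P$.
Since no three lines share a point, every finite endpoint of a long side is an interior point of another long side.
The \emph{pieces} are the components of the complement of the union of the long sides.

\begin{lemma}\label{lem:convex}
Every piece is convex.
\end{lemma}

\begin{proof}
For straight lines this holds because no angle of a piece exceeds $\pi$.
In general, fix $\ell=\ell(q)$ and an open half-plane $H$ bounded by $\ell$, and picture $H$ as lying above $\ell$.
Within $H$, direct every other line away from $\ell$.

We claim that there is no directed cycle in $H$.
Otherwise, take a simple one that encloses as few cells of the arrangement as possible.
No line enters its interior, since a chord would form a smaller directed cycle with one of the two arcs between its endpoints.
So the cycle bounds a cell and always turns the same way, say left.
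When it turns from $\ell_1$ to $\ell_2$, the line $\ell_2$ passes from the right of $\ell_1$ to its left.
These lines cross only once, so $\ell_2$ leaves $\ell$ to the right of $\ell_1$.
This cannot happen all the way around a cycle, which proves the claim.

Now suppose that a piece $F$ meets $\ell$ in a disconnected set.
Then $F$ contains an arc $\gamma$ that joins two components of $F\cap\ell$ and otherwise avoids $\ell$; we may assume that it runs in $H$.
Some long side crosses $\ell$ between the endpoints of $\gamma$, and so enters the region bounded by $\gamma$ and $\ell$.
Follow it away from $\ell$.
It can cross neither $\gamma$ nor $\ell$, so it terminates within the region, at an interior point of another long side.
Follow that one away from $\ell$, and continue in the same way.
The walk never stops, so it contains a directed cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
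If $X>0$, then there are $r+1$ pieces inside $P$ and $c$ pieces outside $P$.
\end{lemma}

\begin{proof}
As the cuts are drawn, each one splits a region in two, except for the first cut that runs to infinity.
So it is enough to show that such a cut exists.
If it does not, then one piece contains both ends of every line $\ell(q)$.
By Lemma~\ref{lem:convex} this piece contains all of $Q$, and $X=0$.
\end{proof}

From now until Section~\ref{sec:self} we assume that $X>0$ when proving upper bounds.

\section{A weaker upper bound}\label{sec:weaker}

\begin{lemma}\label{lem:basic}
Let $S$ be the interior or the exterior of $P$, let $\K$ be the family of pieces in $S$, and let $n_S$ be the number of vertices of $Q$ in $S$. Then
\begin{equation}\label{eq:basic}
X\le 2n|\K|-2M(\K)-2n_S .
\end{equation}
\end{lemma}

\begin{proof}
Consider the components of $q\cap S$ for all sides $q$ of $Q$.
Each crossing of $P$ and $Q$ is an endpoint of one component, each vertex of $Q$ in $S$ is an endpoint of two, and there are no other endpoints.
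So there are $X/2+n_S$ components.
Every component of $q\cap S$ meets a piece, and by convexity no piece meets two of them.
Hence there are at most $n|\K|-M(\K)$ components.
\end{proof}

Lemmas~\ref{lem:parity} and~\ref{lem:basic} give $X\le2(n-1)|\K|+2$.
For the interior and the exterior of $P$, respectively, this reads
\begin{equation}\label{eq:inner}
X\le 2(n-1)(r+1)+2
\end{equation}
and $X\le2(n-1)c+2$.
Let $m=c+r$ be odd.
Unless $c=r+1$, one of the numbers $r+1$ and $c$ is at most $(m-1)/2$, and therefore
$X\le(m-1)(n-1)+2=mn-(m+n)+3$.
To cover the last case we will replace $c$ by $c-1$ in the bound for the exterior.

\section{More tools for proving the optimal bound}\label{sec:more}

The estimate above wastes the term $n_S$ in~\eqref{eq:basic}.
For the exterior, we will show that the vertices of $Q$ that do not contribute to $n_S$ force additional misses instead.

Let $w$ be a vertex of $Q$ with sides $q$ and $q'$, and let $K$ and $K'$ be convex sets that do not contain $w$.
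We say that $K$ \emph{blocks} $w$ if it meets both $q^+$ and $q'^+$.
We say that $K$ and $K'$ \emph{flank} $w$ if $K$ contains the end of $q^-$ and meets $q'^+$, while $K'$ contains the end of $q'^-$ and meets $q^+$.

\begin{lemma}\label{lem:flank}
There are no vertices $w,z$ of $Q$ and pairwise disjoint convex sets $K,K',L,L'$ such that $K,K'$ flank $w$ and each of them blocks $z$, while $L,L'$ flank $z$ and each of them blocks $w$.
\end{lemma}

\begin{proof}
Suppose that there are.
Let $q,q'$ be the sides at $w$ and $s,s'$ the sides at $z$, so that $K,K',L,L'$ contain the ends of $q^-,q'^-,s^-,s'^-$, respectively.
By Lemma~\ref{lem:order} we may choose the names so that $K$ precedes $K'$ on $s^+$ and $s'^+$, and $L$ precedes $L'$ on $q^+$ and $q'^+$.
The assumptions are then symmetric under exchanging $(w,q,q',K,K')$ with $(z,s,s',L,L')$.

Denote the quadrants at $w$ by I (between $q^+$ and $q'^+$), II (between $q'^+$ and $q^-$), III (between $q^-$ and $q'^-$), and IV (between $q'^-$ and $q^+$).
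By Observation~\ref{obs:quadrant}, $L$ avoids the closure of III, and $K$ avoids the closure of IV.
Direct $\ell=\ell(s)$ so that it starts in $L$, passes $z$, and then meets $K$ and $K'$, in this order.

\medskip\noindent\textbf{Step 1: $\ell$ starts in II and finishes in IV.}
The set $L'$ contains an arc across I.
This arc and the parts of $q^+$ and $q'^+$ beyond it bound an unbounded part of I.
Since $L$ precedes $L'$ on both rays, $L$ avoids this part together with its boundary.
Thus the initial end of $\ell$ lies in the closure of neither I nor III.
It follows that $\ell$ differs from $\ell(q)$ and $\ell(q')$, and that it runs from II to IV or from IV to II.

The ends of $q^-$ and $q'^-$ are therefore on the same side of $\ell$.
Along the boundary of the disk on this side, going from II to IV, the end of $q^-$ comes first.
On this side of $\ell$, the sets $K$ and $K'$ contain disjoint arcs that join $\ell$ to the ends of $q^-$ and $q'^-$, respectively.
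Hence $\ell$ meets $K$ before $K'$ when it is traversed from II to IV.
This is the direction that we have given it.

\medskip\noindent\textbf{Step 2: the point $o=\ell(q)\cap\ell(s)$.}
By Step~1 and its symmetric counterpart, $o\ne w,z$. There are two cases.
\begin{itemize}
\item If $o\in q^+$, then $\ell$ visits II, I, IV, and from $o$ onwards it stays in the closure of IV. So all of $K\cap\ell$ lies before $o$.
\item If $o\in q^-$, then $\ell$ visits II, III, IV. Within the closure of II, the part of $\ell$ up to $o$ separates $q'^+$ from the end of $q^-$. By Observation~\ref{obs:quadrant}, $K$ contains an arc in the closure of II from $q'^+$ to $q^-$, and from there $K$ contains the rest of $q^-$. So $K$ meets this part of $\ell$.
\end{itemize}
In both cases $K$ meets $\ell$ no later than $o$.
As $K\cap\ell\subseteq s^+$, we get $o\in s^+$.
By symmetry $o\in q^+$, so the first case holds, and the order along $\ell(s)$ is $L,z,K,o$.
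By symmetry again, the order along $\ell(q)$ is $K,w,L,o$.
The rays from $o$ through $z$ and through $w$ now meet $K$ and $L$ in opposite orders, contrary to Lemma~\ref{lem:order}.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $\K$ be a finite family of pairwise disjoint convex sets, and let $W$ be a set of vertices of $Q$ that lie in no member of $\K$.
Suppose that for every $w\in W$ and each side $q$ at $w$, some member of $\K$ contains the end of $q^-$. Then
\[
M(\K)\ge|\K|+|W|-2 .
\]
\end{lemma}

\begin{proof}
Form a multigraph with node set $\K$ and edge set $W$, loops allowed.
The edge $w$, with sides $q$ and $q'$, joins the members that contain the ends of $q^-$ and $q'^-$.
If $K$ contains the end of $q^-$, then $K\cap\ell(q)$ is an interval within $q^-\setminus\{w\}$.
So this half-edge yields the miss $(q,K)$.
Different half-edges yield different misses, because $K$ cannot contain the other end of $\ell(q)$ as well.

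The members of a component with $v$ nodes and $e$ edges thus take part in at least $2e\ge e+v-1$ misses.
Call the component \emph{deficient} if they take part in exactly $e+v-1$.
A deficient component is a tree, and all of its misses come from half-edges.
It remains to show that at most two components are deficient.

A deficient component with no edge is a single set that meets every side of $Q$.
By Lemma~\ref{lem:parity} there is at most one of these.

Next, let $K$ belong to a deficient component, let $u\in W$, and let $q$ be a side at $u$.
We claim that $K$ meets $q^+$ unless it contains the end of $q^-$.
This is clear if $K$ meets $q$.
Otherwise the miss $(q,K)$ comes from a half-edge, so $K$ contains one of the two ends of $\ell(q)$, as claimed.
Consequently, if $w$ is an edge of a deficient component, then its two nodes flank $w$, and each of them blocks every vertex that is an edge of another component.
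By Lemma~\ref{lem:flank}, at most one deficient component has an edge.
\end{proof}

\section{The optimal bound $X\le mn-(m+n)+3$}\label{sec:optimal}

Let $\K$ be the family of the $c$ pieces outside $P$, and let $W$ be the set of vertices of $Q$ inside $P$.
Each line $\ell(q)$ meets the long sides in finitely many points, so each of its ends is contained in a member of $\K$.
Lemma~\ref{lem:ends} therefore applies, and~\eqref{eq:basic} with $n_S=n-|W|$ gives
\[
X\le 2nc-2(c+|W|-2)-2(n-|W|)=2(n-1)(c-1)+2 .
\]
Together with~\eqref{eq:inner}, we obtain
\begin{equation}\label{eq:main}
X\le 2(n-1)\min\{r+1,\,c-1\}+2 .
\end{equation}
Since $(r+1)+(c-1)=m$, for odd $m$ the minimum is at most $(m-1)/2$.
This proves the upper bound in Theorem~\ref{thm:main}.
The upper bound in Theorem~\ref{thm:reflex} is~\eqref{eq:main} if $c\ne r+2$, and the trivial bound $X\le m(n-1)$ if $c=r+2$.

\paragraph{Constructions.}
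We use the familiar operation of \emph{tripling} a side of a simple polygon, that is, replacing it by a very thin Z-shaped path whose three sides run along almost its whole length.
This keeps the polygon simple, adds one convex and one reflex vertex, and triples each crossing on that side.

We start from one of three pairs in which $Q$ is a triangle and every side of $P$ is crossed twice.
Each pair has a distinguished side $q_0$ of $Q$.
\begin{itemize}
\item $(c,r)=(3,0)$: $P$ and $Q$ form a hexagram. Any side $q_0$ has two crossings.
\item $(c,r)=(3,1)$: $P$ is a thin non-convex quadrilateral whose four sides run along a segment that crosses two sides of $Q$. Either of these two sides can serve as $q_0$, and has four crossings.
\item $(c,r)=(3,2)$: up to a small perturbation, $P$ has the vertices $(0,0)$, $(40,-20)$, $(8,-3)$, $(8,3)$, $(40,20)$, and $Q$ has the vertices $(6,0)$, $(20,-14)$, $(20,14)$. The vertical side $q_0$ has four crossings. (A pentagon of this shape also appears in~\cite{Wil23}.)
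\end{itemize}
Triple $q_0$, or a side arising from it, $(n-3)/2$ times.
The three pairs then have $2(n-1)+2$, $4(n-1)$, and $4(n-1)+2$ crossings, respectively, and in each of them some side of $P$ has $n-1$ crossings.
Tripling such a side increases $c$ and $r$ by one and $X$ by $2(n-1)$.
This gives the values in Theorem~\ref{thm:reflex} whenever $c-r\in\{1,2,3\}$.
Finally, bending a side of $P$ slightly adds a convex or a reflex vertex, as we please, and does not change $X$.
Adding convex vertices to a pair with $c-r=3$, or reflex vertices to a pair with $c-r=1$, covers all other cases.
The pairs with $c-r=3$ attain the bound of Theorem~\ref{thm:main}, so both theorems are proved.

\section{Polygons with few self-crossings}\label{sec:self}

We now prove Theorem~\ref{thm:self}. All sides are straight, and $P$ has $x$ self-crossings.

\paragraph{Layers.}
Orient $P$, let $2\pi\rho$ be its total signed turning angle, and let $R$ be its number of right turns.
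Reversing the orientation changes $N=R+\rho$ into $m-N$, so we may assume that $N\le(m-1)/2$.
Let $T$ be a large open triangle, in general position, that contains all intersection points of the $m+n$ lines.
Suppose that the winding number of $P$ takes the values from $-d$ to $d'$, where $d,d'\ge0$.
For $-d<i\le d'$, let the \emph{layer} $S_i$ be the interior of the closure of the set of points of $T$ with winding number at least $i$.

Every point of $P$ other than a self-crossing lies on the boundary of exactly one layer, which is on the left of $P$.
The $d$ layers with $i\le0$ are also bounded by $\partial T$.
Around a self-crossing the winding numbers are $i-1,i,i+1,i$ for some $i$, so there $S_i$ has a reflex corner and $S_{i+1}$ has a convex corner.
Thus, apart from $\partial T$, the boundary curves of the layers arise from $P$ by smoothing every self-crossing consistently with the orientation (they are the Seifert circles of $P$).
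Each smoothing increases the number of closed curves by at most one, and each layer has one of these curves on its boundary. Hence
\begin{equation}\label{eq:layers}
d+d'\le x+1 .
\end{equation}

\paragraph{Ordinary and special pieces.}
At each right turn of $P$, one layer has a reflex corner.
Cut this layer along the prolongation of the incoming side, up to the boundary of the layer or an earlier cut in the same layer.
Call a resulting piece \emph{special} if it has one of the $2x$ corners at self-crossings, and \emph{ordinary} otherwise.
An ordinary piece has no reflex corner, so it is a convex polygon.
Let $\K_i$ be the family of ordinary pieces of $S_i$, and let $t=\sum_i|\K_i|$.

Traverse the boundary of each piece with the piece on the left, and add up all turning angles.
The two corners at a self-crossing cancel, and each cut contributes $\pi$ at each of its endpoints.
So the sum is $2\pi(\rho+d+R)=2\pi(N+d)$.
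An ordinary piece contributes $2\pi$.
A special piece with $h$ holes contributes $2\pi(1-h)\le 2\pi$.
Writing $2\pi\sigma$ for the total contribution of the special pieces, we have
\begin{equation}\label{eq:turning}
t+\sigma=N+d \qquad\text{and}\qquad \sigma\le2x .
\end{equation}

Now take the boundaries of the special pieces and undo all the smoothings.
The result is a collection of closed polygons that turn only left, with total turning angle $2\pi\sigma$.
The direction of travel along them is parallel to a given line $\ell(q)$ exactly $2\sigma$ times, and between consecutive such moments a polygon crosses $\ell(q)$ at most once.
Hence the sets $\ell(q)\cap F$, for special $F$, have at most $\sigma$ components in total.
Let $M'$ count, over all sides $q$, those components that avoid $q$.

\paragraph{The upper bound.}
Let $W_i$ be the set of vertices of $Q$ outside $S_i$, and let $M=\sum_iM(\K_i)$.
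Counting the components of all the sets $q\cap S_i$, as in Lemma~\ref{lem:basic}, gives
\[
\frac X2+\sum_{i\le0}\bigl(n-|W_i|\bigr)\le (nt-M)+(n\sigma-M').
\]
By~\eqref{eq:turning}, this means that
\begin{equation}\label{eq:self}
X\le 2nN-2\Bigl(M+M'-\sum_{i\le0}|W_i|\Bigr).
\end{equation}

For $i\ge1$, Lemma~\ref{lem:parity} gives $M(\K_i)\ge|\K_i|-1$.
For $i\le0$ we regard $T$ as the plane, so that each end of each line $\ell(q)$ is contained in a piece of $S_i$.
Let $W_i'$ consist of those $w\in W_i$ for which the ends of both $q^-$ and $q'^-$ are contained in ordinary pieces of $S_i$.
Lemma~\ref{lem:ends} gives $M(\K_i)\ge|\K_i|+|W_i'|-2$.
If $w\in W_i\setminus W_i'$, then for one of the sides $q$ at $w$, a special piece $F$ of $S_i$ contains the end of $q^-$.
The corresponding component of $\ell(q)\cap F$ omits $w$, so it avoids $q$ and is counted by $M'$.
Different pairs $(i,w)$ give different components.
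Therefore, by~\eqref{eq:turning} and~\eqref{eq:layers},
\[
M+M'-\sum_{i\le0}|W_i|\ \ge\ t-d'-2d\ =\ N-\sigma-(d+d')\ \ge\ N-3x-1 .
\]
Now~\eqref{eq:self} yields $X\le2N(n-1)+2+6x\le mn-(m+n)+3+6x$.

\paragraph{The lower bound.}
Let $m=2x+3$, $\beta=\pi(m-1)/m$, $\delta=\cos(\beta/2)$, and $\lambda>1/\delta$.
Let $P$ have the vertices $v_j=\lambda^j(\cos j\beta,\sin j\beta)$ for $0\le j<m$.
Every side, including $v_{m-1}v_0$, advances by the angle $\beta$ around the origin and stays at distance at least $\delta$ from it.
So $P$ has winding number $(m-1)/2$ around each point of the open disk $D$ of radius $\delta$ centered at the origin.

For $j\le m-2$, the side $v_jv_{j+1}$ lies in the annulus with radii $\delta\lambda^j$ and $\lambda^{j+1}$.
These annuli are disjoint for non-consecutive $j$, so the path $v_0v_1\dots v_{m-1}$ is simple.
Its polar angle grows from $0$ to $2\pi(x+1)-\beta$.
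Hence it traverses the sector of angles $[-\beta,0]$, which is spanned by the side $v_{m-1}v_0$, exactly $x$ times.
Each time it enters nearer to the origin than $v_{m-1}$, leaves farther from the origin than $v_0$, and uses at most two sides.
So each time it crosses $v_{m-1}v_0$ exactly once, and $P$ has $x$ self-crossings.

Fix a circle centered at the origin that encloses $P$, and let $Q$ consist of the longest diagonals of a regular $n$-gon inscribed in it.
For large odd $n$, every side of $Q$ meets $D$.
Along such a side the winding number of $P$ goes from $0$ to $(m-1)/2$ and back to $0$, so after a small perturbation the side crosses $P$ exactly $m-1$ times.
Thus $X=(m-1)n=mn-(m+n)+3+2x$, and Theorem~\ref{thm:self} is proved.

\appendix
\section{A disjointness graph with at least four components}\label{app:four}

Let $P$ and $Q$ be the heptagons with the following vertices, in this order:
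\begin{align*}
P:&\quad (0,0),\ (400,0),\ (160,100),\ (100,20),\ (190,70),\ (72,1),\ (181,125);\\
Q:&\quad (280,60),\ (40,60),\ (180,-10),\ (180,126),\ (82,-2),\ (164,102),\ (2,-1).
\end{align*}
Let $p_i$ and $q_i$ be the sides that leave the $i$th vertices.
Direct substitution shows that $P$ is simple and that, for $i=1,2,3$, the side $q_i$ crosses every side of $P$ except $p_i$, while $p_i$ crosses each of $q_4,\dots,q_7$.
These crossings are proper, so they survive a perturbation into general position.
The disjointness graph therefore has no edge between any two of the four sets
\[
\{p_1,q_1\},\qquad \{p_2,q_2\},\qquad \{p_3,q_3\},\qquad \{p_4,\dots,p_7,q_4,\dots,q_7\}.
\]
So Seo's bound of three components does not extend to the setting of Theorem~\ref{thm:main}, although the bound on the number of crossings does.

\end{document}
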